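# Selection of the Impact Angle at Higher-Order Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A line of partition function zeros may meet a discontinuous transition of order $m$ at any of $m$ angles, and the mechanism that chooses among them has remained open. It is shown here that the dimension restricts the choice whenever finite-size corrections are exponentially small away from the transition. An inequality linking angle, order and dimension is proved without any scaling hypothesis. In three dimensions it limits discontinuous transitions with a single line of zeros to $m\le3$, and fixes their angle up to reflection. When finite-size scaling holds, a necessary and sufficient condition on the angle is obtained in every dimension, for both discontinuities and power-law divergences.

## 1 Introduction

Ehrenfest's scheme assigns order $m$ to a transition at which the $m^{\rm th}$ derivative of the free energy is the first to jump [1]. The same name is now used when that derivative diverges. A fourth-order transition has been proposed for a cubic superconductor [2], and a solvable one-dimensional crystal has transitions of arbitrary order [3]. Dimension alone therefore places no bound on the order.

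More detailed information is carried by the zeros of the partition function [4, 5, 6]. Janke, Johnston and Kenna [7] considered a single line of zeros separating two analytic branches of the free energy. At a discontinuous transition of order $m$, they found that its impact angle is one of

$$\phi=\frac{(2l+1)\pi}{2m},\qquad l=0,\dots,m-1. \tag{1.1}$$

They asked how a system selects $l$. For divergent transitions they related $\phi$ to the critical amplitudes. Loci of zeros have since been determined in pinning and urn models of tunable order [8, 9]. The limiting zero distributions of polynomials with positive coefficients have also been characterized [10]. We know of no general selection rule in the literature.

Let $Z_L(t)$ be the partition function on a $d$-dimensional torus of side $L$, with the transition at $t=0$. Write $D_r$ for the disc $|t|<r$, and $c,C$ for positive constants independent of $L$. Two properties are assumed for all large $L$.

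**(A)** In a fixed disc $D_{R_0}$, $Z_L$ is analytic and is positive for real $t$. It obeys $|Z_L|\le e^{CL^d}$ there, and $Z_L(0)\ge e^{-CL^d}$.

**(B)** There are a function $f$ and constants $q_\pm>0$ such that, on each compact subinterval of $0<\pm t<R_0$,

$$\ln Z_L(t)=L^df(t)+\ln q_\pm+O(e^{-cL}). \tag{1.2}$$

The $t$-derivative of the remainder obeys the same estimate. The constants in these estimates may depend on the interval in any way.

The first property expresses extensivity. The second is the usual behaviour of a short-range system with finite correlation length and $q_\pm$ coexisting phases, as established by convergent high- and low-temperature expansions (see [11]). It is not expected in a phase with Goldstone modes.

The strength of the singularity is measured by

$$\rho=\sup\{s:\ f(t)-P(t)=O(|t|^s)\text{ as }t\to0\text{ for some real polynomial }P\}, \tag{1.3}$$

and we take $1\le\rho<\infty$. A jump or logarithmic divergence in $f^{(m)}$ gives $\rho=m$, while $f^{(m)}\sim|t|^{-A}$ with $0<A<1$ gives $\rho=m-A$. In standard notation, $\rho=2-\alpha$.

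Put $S_\pm(\theta)=\{t:|\arg(\pm t)|<\theta\}$. We call $S_\pm(\phi_\pm)$ *clear* if, for every $\theta<\phi_\pm$, there is an $R>0$ such that the number of zeros in $S_\pm(\theta)\cap D_R$ is bounded uniformly in $L$. The zeros form a *single line* of impact angle $\phi\in(0,\pi)$ if both sectors are clear with $\phi_+=\phi$ and $\phi_-=\pi-\phi$. This allows the line to curve and the first few zeros to lie off it. We write $y_\pm=2\phi_\pm/\pi$.

The main result is that, for a single line oriented so that $\phi\ge\pi/2$, (A) and (B) imply

$$y_-\,\rho+(y_+-y_-)\min(\rho,1/y_-)\le d. \tag{1.4}$$

Neither scaling nor analytic continuation through the transition is assumed. If the zeros also obey the finite-size scaling law of [7], with $\nu=\rho/d$, then

$$\max(\phi,\pi-\phi)\le\frac{\pi d}{2\rho}. \tag{1.5}$$

For a discontinuous transition, this is the selection rule

$$m-\frac{d+1}{2}\le l\le\frac{d-1}{2}. \tag{1.6}$$

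Conversely, every angle (1.1) obeying (1.6) occurs in a family satisfying these assumptions. So does every angle obeying (1.5) when $\rho$ is not an integer.

The idea of carrying exponential decay through a zero-free region by subharmonicity is due to Penrose and Lebowitz [12]. At vertical impact, (1.4) reads $\rho\le d$, which a formal combination of their mass-gap bound with Josephson's inequality [13] would suggest. Our comparison of neighbouring scales adapts the three-annulus method of geometric analysis [14].

In Sec. 2 the inequality (1.4) is proved and applied to low dimensions. Sec. 3 establishes (1.5) and its converse. Field-driven transitions are treated in Sec. 4, and Sec. 5 concludes.

## 2 Fisher Zeros

Three classical facts will be used. The first is the two-constants theorem. An analytic function bounded by $M_1$ in a domain, and by $M_0$ on a segment inside it, is bounded by $M_0^\omega M_1^{1-\omega}$, where $\omega$ is the harmonic measure of the segment.

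The second is compactness [15]. A sequence of subharmonic functions in a disc, locally bounded above and not tending locally uniformly to $-\infty$, has a subsequence converging in $L^2_{\rm loc}$ to a subharmonic function.

The third is Landau's lemma [16]. Together with Jensen's formula and (A), it gives

$$\frac{Z_L'(t)}{Z_L(t)}=\sum_{|t_j|\le R_0/4}\frac1{t-t_j}+O(L^d),\qquad |t|\le R_0/8, \tag{2.1}$$

where the sum has $O(L^d)$ terms. The zeros $t_j$ are ordered by modulus.

We first determine how close to the transition (1.2) remains accurate. Suppose that $S_+(\phi_+)$ is clear and $0<a<y_+$. Choose $\pi a/2<\theta<\theta'<\phi_+$. Take $R<R_0/16$ such that $S_+(\theta')\cap D_{4R}$ contains at most $K$ zeros, and let $p_L$ be the monic polynomial with those zeros. In $\Sigma=S_+(\theta)\cap D_{2R}$, all other zeros are at distance at least $c|t|$ from $t$. Hence

$$L^{-d}\left|Z_L'/Z_L-p_L'/p_L\right|\le C/|t|.$$

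Pass to a subsequence along which these analytic functions and the zeros of $p_L$ converge. By (B), the limit continues $f'$ analytically to $\Sigma$, with $|f'|\le C/|t|$.

Let $E_L=Z_L'/Z_L-L^df'$. Then $tp_LE_L$ is analytic and $O(L^d)$ in $\Sigma$, and it is $O(e^{-cL})$ on $[R/2,R]$. The harmonic measure of this segment is at least $c|t|^{\pi/2\theta}$ for $|\arg t|\le\theta/2$ and $|t|\le3R/2$. This follows by mapping $\Sigma$ to a half-disc and applying Hopf's boundary lemma. In that region, therefore,

$$|t\,p_L(t)E_L(t)|\le CL^d\exp\left(-cL|t|^{\pi/2\theta}\right). \tag{2.2}$$

Fix a small $c_0$. About any real $t\in[L^{-a},R]$ there is a circle, of radius between $c_0t$ and $2c_0t$, which stays at least $c_0t/(2K+2)$ from the zeros of $p_L$. On it, $|E_L|$ is at most a power of $L$ times $\exp(-cL^{1-\pi a/2\theta})$. But $\oint E_L/2\pi i$ counts the enclosed zeros, so for large $L$ there are none. The maximum principle then bounds $E_L(t)$, and we may integrate from $t$ to $R$. For some $\kappa>0$ and all large $L$, the result is

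$$\left|\ln Z_L(t)-L^df(t)-\ln q_+\right|+|E_L(t)|\le e^{-L^\kappa},\qquad L^{-a}\le t\le R. \tag{2.3}$$

Moreover, no zero lies within $c_0t$ of such a point. The same holds on the negative side, with $q_-$ and $a<y_-$. Since $a$ can be increased slightly, $L^{-a}$ may be replaced by any constant multiple of itself.

For the rest of this section the zeros form a single line, and $b=1/y_-$. The orientation is arbitrary for the moment. For a real polynomial $P$, define the subharmonic function

$$w(t)=\ln|Z_L(t)|-L^d\,{\rm Re}\,P(t)-\ln q_+ .$$

Its size in a disc and on the real axis is measured by

$$N(r)^2=\frac1{\pi r^2}\int_{D_r}w^2,\qquad \varepsilon_\pm(r)=\max_{r/4\le\pm t\le r/2}|w(t)|. \tag{2.4}$$

By (A) and compactness, $N(r)=O(L^d)$ at any fixed small $r$.

Consider any sequences $L_n$, $r_n\to0$ and $\lambda_n>0$ for which $N(r_n)=O(\lambda_n)$ and $\varepsilon_+(r_n)=o(\lambda_n)$. The functions $v_n(z)=w(r_nz)/\lambda_n$ are bounded in $L^2(D_1)$, and hence locally bounded above. A subsequence converges in $L^2_{\rm loc}(D_1)$ to a subharmonic function $v$, which we now identify.

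Each compact subset of the two open sectors contains boundedly many rescaled zeros. Along a further subsequence, these accumulate only on a discrete subset of the sectors. Elsewhere in the sectors, $v$ is harmonic and the convergence is locally uniform. Now $v$ is even in ${\rm Im}\,z$ and vanishes on a positive real segment. Both it and its normal derivative vanish there, so $v=0$ throughout $S_+(\phi)$.

The measures $\Delta v_n$ are locally bounded and give mass $2\pi/\lambda_n$ to each zero. If $\lambda_n$ has a bounded subsequence, the number of zeros is therefore locally bounded in the whole disc. The preceding argument then gives $v\equiv0$. If $\lambda_n\to\infty$, the zeros in the open sectors carry no limiting mass. In either case, $\Delta v$ is supported on the two rays.

Near a nonzero point of a ray, the difference between $v$ and its mirror image in that ray has zero Laplacian. Thus $v$ tends to zero on the rays from within $S_-(\pi-\phi)$. Separation of variables in that sector gives

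$$v(z)=\sum_{k\ge0}v^{(k)}|z|^{(2k+1)b}\cos\big((2k+1)b\arg(-z)\big). \tag{2.5}$$

Negative powers are absent because a subharmonic function satisfies $\int|v(re^{i\theta})|\,d\theta=O(\ln(1/r))$. By orthogonality, the mean square of $v$ over $D_r$ is

$$N_v(r)^2=\sum_{k\ge0}A_kr^{2(2k+1)b},\qquad A_k\ge0. \tag{2.6}$$

This classification yields three estimates for the finite systems. Given $\mu>0$, there are $r_0,\eta,C>0$ such that the following hold for $r\le r_0$, uniformly in $L$. First,

$$N(r/2)\le2^{-\mu}N(r)+C\big(\varepsilon_+(r)+\varepsilon_-(r)\big). \tag{2.7}$$

Second, if $\mu<b$,

$$N(r/2)\le2^{-\mu}N(r)+C\varepsilon_+(r). \tag{2.8}$$

Third, if $\mu$ is not an odd multiple of $b$, then

$$\left.\begin{array}{l}0<N(r)\le2^\mu N(r/2)\\ \varepsilon_+(r)\le\eta N(r/2)\end{array}\right\}\ \Longrightarrow\ \left\{\begin{array}{l}N(r/2)\le2^\mu N(r/4),\\ Z_L\text{ has a zero in }D_r.\end{array}\right. \tag{2.9}$$

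To prove these, suppose that one fails along a sequence with $r_n\to0$ and $C\to\infty$ (or $\eta\to0$). Take $\lambda_n=N(r_n/2)$. The limit then has $N_v(1/2)=1$ and $N_v(1)\le2^\mu$. Each failure leads to a contradiction:

- For (2.7), $v$ also vanishes on a negative real segment, so $v\equiv0$.
- For (2.8), (2.6) gives $1\le2^{-b}N_v(1)<1$.
- For the first conclusion of (2.9), $N_v(1/4)\le2^{-\mu}$. This forces equality in the Cauchy–Schwarz inequality $N_v(1/2)^2\le N_v(1)N_v(1/4)$. Hence (2.6) has a single term, with $(2k+1)b=\mu$.
- For the second conclusion, $v$ is harmonic in the disc and vanishes in a sector, so $v\equiv0$.

We next show that a wide clear sector forces the first zero towards the transition. Let $0<a<y_+$ and $s_L=L^{-a}$. Suppose, for a contradiction, that $D_{s_L}$ is free of zeros for all large $L$.

The functions $f_L=L^{-d}\ln(Z_L/q_+)$ are then uniformly bounded in $D_{s_L/2}$, by (A) and the Borel–Carathéodory inequality. By (2.3), $F_L=f_{2L}-f_L$ is $O(e^{-L^\kappa})$ on $[s_{2L}/8,s_{2L}/4]$. The two-constants theorem gives

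$$|F_L(t)|\le Ce^{-cL^\kappa},\qquad |t|\le s_{2L}/4. \tag{2.10}$$

For small $t>0$, let $L$ be the largest power of two with $t\le s_L/4$. Summing over powers of two from a fixed large $L_0$, we have

$$f(t)=f_{L_0}(t)+\sum_{L_0\le L'<L}F_{L'}(t)+O(e^{-L^\kappa}).$$

By (2.10), each Taylor coefficient of $F_{L'}$ decays faster than any power of $L'$. The Taylor remainder of order $n$ is at most $C_ne^{-cL'^\kappa}(t/s_{2L'})^n$, and these remainders sum to $O(t^n)$. Since $L$ is comparable to $t^{-1/a}$, it follows that $f$ has an asymptotic power series as $t\to0^+$.

Choose $\mu>\rho$, not an odd multiple of $b$, and choose $P$ so that $f-P=O(t^\mu)$ as $t\to0^+$. By (2.3),

$$\varepsilon_+(r)\le C_1L^dr^\mu,\qquad s_L/2\le r\le r_0 .$$

Put $r_j=2^{-j}r_0$ and $n_j=N(r_j)/(L^dr_j^\mu)$. Since $n_0$ is bounded in $L$, we can fix $M$ larger than both that bound and $2^\mu C_1/\eta$.

By (1.3), $(f-P)/|t|^\mu$ is unbounded as $t\to0^-$. For fixed $t\in[-r_j/2,-r_j/4]$ and large $L$, the function $w$ is harmonic within $c_0|t|$ of $t$. Hence $|w(t)|\le CN(r_j)$, with $C$ independent of $j$. Also, $w(t)/L^d\to f(t)-P(t)$. There is consequently a fixed index at which $n_j\ge M$ for all large $L$.

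At the first index with $n_j\ge M$, we have $j\ge1$ and $n_{j-1}\le n_j$. Both premises of (2.9) therefore hold at $r=r_{j-1}$. Its first conclusion is $n_j\le n_{j+1}$, so the premises hold again at the next scale. The induction continues until $s_L/2\le r<s_L$. There, (2.9) places a zero in $D_{s_L}$, which is the required contradiction.

The two sides may be interchanged. Thus, *for every $a<\max(y_+,y_-)$, there are arbitrarily large $L$ with*

$$|t_1(L)|\le L^{-a}. \tag{2.11}$$

In particular, if $|t_1|\sim L^{-1/\nu}$, a single line requires $\nu\le1$.

It remains to bound the number of zeros on this scale. Orient the line so that $y_-\le y_+$, and choose

$$0<a_-<y_-,\qquad a_-<a_+<y_+,\qquad 0<s<\rho,\qquad 0<\mu<\min(s,b).$$

Let $r_\pm=L^{-a_\pm}$, and now take $P$ with $f-P=O(|t|^s)$ on both sides. From (2.3),

$$\varepsilon_+(r)\le CL^dr^s\quad(r_+\le r\le r_0),\qquad \varepsilon_-(r)\le C(L^dr^s+1)\quad(r_-\le r\le r_0).$$

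Iterating (2.7) with an exponent greater than $s$ gives $N(r_-)\le C(L^dr_-^s+1)$. Rounding to dyadic radii costs only a constant. Continuing with (2.8), we find

$$N(r_+)\le C\left(L^{d-a_-s}+1\right)L^{-(a_+-a_-)\mu}. \tag{2.12}$$

Testing $\Delta w$ against a smooth cutoff shows that $D_{r_+/2}$ contains at most $CN(r_+)$ zeros. If $d<a_-s+(a_+-a_-)\mu$, this disc is thus free of zeros for all large $L$, contrary to (2.11). Letting the four parameters tend to their upper limits gives

$$y_-\,\rho+(y_+-y_-)\min(\rho,1/y_-)\le d, \tag{2.13}$$

which is (1.4).

Recall that $y_++y_-=2$. For $\rho\le b$, (2.13) implies $\rho\le d$, while for $\rho>b$ it reads $\rho\le(d+2)b-2b^2$. Whatever the angle, therefore,

$$\rho\le\frac{(d+2)^2}{8}. \tag{2.14}$$

In two dimensions this means that *a single line of zeros is incompatible with $\alpha<0$*. The value $\alpha=0$ requires vertical impact, as in the Ising model.

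We turn finally to a discontinuous transition. Here $P$ can be chosen so that $f-P$ is $o(t^m)$ for $t>0$ and $-c_mt^m+o(|t|^m)$ for $t<0$, with $\Delta f^{(m)}=m!\,c_m\ne0$. Iterating (2.7) with $\mu>m$ gives $N(r)\le CL^dr^m$ for each fixed small $r$, once $L$ is large enough.

Let $r_n\to0$, let $L_n\to\infty$ sufficiently fast, and take $\lambda_n=L_n^dr_n^m$. The limit (2.5) equals $-c_mz^m$ on a negative real segment, so $m$ is an odd multiple of $b$. This recovers (1.1) without analytic branches. Subharmonicity across the ray also recovers the sign $(-1)^lc_m>0$ found in [7].

With $k=\min(l,m-1-l)$, (2.13) now becomes

$$2m\le(2k+1)(d+1-2k). \tag{2.15}$$

Since $m\ge2k+1$, the only solution for $d\le2$ is $m=1$. For $d=3$ the solutions are as follows.

| Order $m$ | Angles in (1.1) | Angles possible for $d=3$ |
|---|---|---|
| 1 | $\pi/2$ | $\pi/2$ |
| 2 | $\pi/4,\ 3\pi/4$ | $\pi/4,\ 3\pi/4$ |
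| 3 | $\pi/6,\ \pi/2,\ 5\pi/6$ | $\pi/2$, with $\Delta f^{(3)}<0$ |
| $\ge4$ | $m$ values | none |

At second order, the sign of the jump decides between the two entries. The angle is thus completely determined for $d\le3$.

## 3 Finite-Size Scaling

We say that the zeros *scale with exponent $\nu$* if

$$cL^{-1/\nu}\le|t_1(L)|\le CL^{-1/\nu} \tag{3.1}$$

and, for each $M$, the number of zeros with $|t|\le ML^{-1/\nu}$ is bounded in $L$. The law proposed in [7] has this form, with $\nu=\rho/d$.

With this additional information, one phase can be treated on its own and no single line is needed. Suppose that $S_+(\phi_+)$ is clear and $y_+>1/\nu$. Choose a fixed integer $\Lambda$ so large that $Z_L$ has no zeros in $D_{8r}$, where $r=|t_1(\Lambda L)|$. Set

$$G=Z_{\Lambda L}'/Z_{\Lambda L}-\Lambda^dZ_L'/Z_L .$$

Let $p$ be the monic polynomial formed from the boundedly many zeros of $Z_{\Lambda L}$ in $D_{8r}$.

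By (2.1), $pG$ is analytic and bounded by a power of $L$ in $D_{4r}$. By (2.3), it is $O(e^{-L^\kappa})$ on $[r,2r]$. The two-constants theorem makes it $O(e^{-cL^\kappa})$ in $D_{3r}$. Now integrate $G/2\pi i$ around a circle of radius between $2r$ and $3r$ which stays at distance $cr$ from the zeros of $p$. The integral tends to zero, yet it is a positive integer. This contradiction shows that *every clear sector obeys*

$$\phi_\pm\le\frac{\pi}{2\nu}. \tag{3.2}$$

Property (B) was used only on the side concerned.

For a single line with $\nu=\rho/d$, (3.2) gives (1.5) and hence (1.6). It also describes what happens when $\rho>d$: the wedge left between the two clear sectors has opening at least

$$\pi\left(1-d/\rho\right). \tag{3.3}$$

To demonstrate the converse, let $\rho$ and $\phi$ satisfy (1.5), so that $\nu=\rho/d\le1/y_\pm$. In the discontinuous case, with $\phi$ given by (1.1), put $Q_+=0$ and $Q_-=(-1)^{l+1}z^m$. For non-integer $\rho$, put

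$$Q_+(z)=\frac{\cos\rho(\pi-\phi)}{\sin\pi\rho}\,z^\rho,\qquad Q_-(z)=\frac{\cos\rho\phi}{\sin\pi\rho}\,(-z)^\rho . \tag{3.4}$$

In both cases, for $z=re^{i\theta}$ in the upper half-plane,

$${\rm Re}\,(Q_--Q_+)=r^\rho\sin\rho(\theta-\phi). \tag{3.5}$$

We shall construct an entire scaling function which approaches $e^{Q_\pm}$ fast enough for (B) to hold.

On $S_\pm(\phi_\pm)$, define

$$u={\rm Re}\,Q_\pm,\qquad \psi=\tfrac12\rho\,y_+y_-\,r^\nu\cos\big(\arg(\pm z)/y_\pm\big).$$

Both functions are continuous in the plane. On each ray, $\Delta u$ has line density $\rho r^{\rho-1}$ and $\Delta\psi$ has line density $\rho r^{\nu-1}$. Inside the sectors, $\Delta\psi\le0$ precisely because $\nu\le1/y_\pm$. The negative part of $\Delta(u-\psi)$ is therefore a finite measure on the rays in the unit disc. Adding its logarithmic potential produces a subharmonic function

$$U=u-\psi+O(\ln(2+r)). \tag{3.6}$$

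Fix $\vartheta>0$ with $2\vartheta<\min(\phi_+,\phi_-,\pi/\rho)$. Let $\chi_\pm$ be smooth functions supported in $S_\pm(\phi_\pm+2\vartheta)\setminus D_1$. For $r>2$, take them to depend only on the angle and to equal one on $S_\pm(\phi_\pm+\vartheta)$. Put

$$\Phi_0=\chi_+e^{Q_+}+\chi_-e^{Q_-}.$$

By (3.5), each exponential is cut off only where it is subdominant. Hence $|\bar\partial\Phi_0|\le Ce^{u-cr^\rho}$, and $\int|\bar\partial\Phi_0|^2e^{-2U}$ is finite.

Because $U$ is subharmonic, Hörmander's theorem [17, Theorem 4.4.2] supplies a function $\Psi$ with

$$\bar\partial\Psi=\bar\partial\Phi_0,\qquad \int|\Psi|^2e^{-2U}(1+r^2)^{-2}\le\int|\bar\partial\Phi_0|^2e^{-2U}.$$

(For $d=1$, (1.5) leaves only $m=1$ and $\phi=\pi/2$, where $\Phi=1+e^{-z}$ can be used directly. We therefore take $d\ge2$, so that $\nu<\rho$, as the finiteness above requires.)

The function $\Phi=\Phi_0-\Psi$ is entire. Apply the mean-value inequality on unit discs, first to $\Phi$ and then to $\Phi e^{-Q_\pm}-1$. This gives $|\Phi|\le Ce^{Cr^\rho}$ everywhere, and

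$$\Phi(z)=e^{Q_\pm(z)}\left(1+O(e^{-c|z|^\nu})\right) \tag{3.7}$$

in every closed subsector of $S_\pm(\phi_\pm)$. Averaging with $\overline{\Phi(\bar z)}$ makes $\Phi$ real on the real axis. It is then positive there outside a compact interval.

To make it positive on that interval too, we use [17, Theorem 4.4.4]. This provides a nonzero entire function $W$ with $\int|W|^2e^{-U}(1+r^2)^{-3}<\infty$. Divide out the zeros of $W$ on the interval, and add a large multiple of $W(z)\overline{W(\bar z)}$ to $\Phi$. The same mean-value argument shows that (3.7) and the growth bound survive.

The family

$$Z_L(t)=\Phi(L^{1/\nu}t) \tag{3.8}$$

now satisfies (A). By (3.7), it satisfies (B) with $f=Q_\pm$ and remainder $O(e^{-cL|t|^\nu})$, and both sectors are clear. The function $\Phi$ has zeros by (2.11), and these scale exactly with exponent $\nu$. Thus *every angle admitted by (1.6), or by (1.5) for non-integer $\rho$, occurs*. In particular, the table in Sec. 2 cannot be shortened.

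One might suspect that positivity of the Boltzmann weights imposes a further rule. We show that it does not at any higher-order transition, meaning $\rho>2$. Let $V=L^d$, keep $f=Q_\pm$, and add a regular specific heat by defining

$$B(t)=e^{Vt^2/2}\,\Phi(V^{1/\rho}t),\qquad g(x)=\tfrac12x^2+f(x).$$

For real $x$, the ratio $B(x)/e^{Vg(x)}$ is bounded above and below. For small $\sigma$ and $|x|,|y|\le\sigma$, one has $\frac12\le g''\le\frac32$ and

$$|B(x+iy)|\le CB(x)e^{-Vy^2/4}. \tag{3.9}$$

For $|y|\le c|x|$, this follows from (3.7) and ${\rm Re}\,Q_\pm(x+iy)-Q_\pm(x)=O(|x|^{\rho-2}y^2)$. Otherwise it follows from the growth bound on $\Phi$.

With $\tau=\sigma/10$, define a real density of states by

$$\Omega(E)=\frac1{2\pi i}\int_{-i\sigma}^{i\sigma}B(s)e^{-sE}\,ds,\qquad |E|\le\tau V. \tag{3.10}$$

Move the contour to ${\rm Re}\,s=x$, where $g'(x)=E/V$ and so $|x|\le2\tau$. By (3.9), the horizontal pieces contribute $O(e^{-20\tau^2V})$, whereas $B(x)e^{-xE}\ge ce^{-2\tau^2V}$.

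On the vertical piece put $s=x+i\zeta/\sqrt V$. The integrand, divided by $B(x)e^{-xE}$, is $e^{-g''(x)\zeta^2/2}+o(1)$. Along sequences with $V^{1/\rho}|x|\to\infty$, this follows from (3.7). Along those with $V^{1/\rho}x$ bounded, it follows from the continuity and positivity of $\Phi$, since $V^{1/\rho-1/2}\to0$. Dominated convergence, using (3.9), gives

$$\Omega(E)=\frac{B(x)e^{-xE}}{\sqrt{2\pi Vg''(x)}}\,\big(1+o(1)\big)>0$$

uniformly in $E$.

The corresponding partition function is

$$\widetilde Z_L(t)=\int_{-\tau V}^{\tau V}\Omega(E)e^{tE}\,dE=\frac1{2\pi i}\int_{-i\sigma}^{i\sigma}B(s)\,\frac{e^{\tau V(t-s)}-e^{-\tau V(t-s)}}{t-s}\,ds.$$

For ${\rm Re}\,t\ne0$, move the first term to ${\rm Re}\,s=\tau$ and the second to ${\rm Re}\,s=-\tau$. One pole is crossed, and the remaining integrals are bounded using (3.9) and $g(x)\le3x^2/4$. By continuity, for all $|t|\le\tau/8$,

$$\widetilde Z_L(t)=B(t)+O(e^{-\tau^2V/8}). \tag{3.11}$$

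In a sufficiently small fixed disc, the error is exponentially smaller than $|e^{V(t^2/2+Q_\pm(t))}|$. Properties (A) and (B) therefore persist. So do the clear sectors and the scaling of the zeros, by (3.7) and Hurwitz's theorem. Each permitted higher-order transition is thus realized by a positive density of states with bounded energy per site.

## 4 Lee-Yang Zeros

The arguments above do not depend on the physical meaning of $t$. They apply equally to a field $h$ at fixed temperature, provided that (A) and (B) hold in that variable.

Suppose that the zeros lie on the imaginary axis. Then $y_\pm=1$, and (2.13) reduces to $\rho\le d$. If the singular part of the magnetization behaves as ${\rm sgn}(h)|h|^{1/\delta}$, with $1/\delta$ not an odd integer, then $\rho=1+1/\delta$. Hence, for $d\ge2$,

$$\delta\ge\frac1{d-1}. \tag{4.1}$$

The scaling theory of [7] gives the opposite kind of bound, $\delta<1/(m'-2)$, where $m'>2$ is the order of the first singular field derivative. Whenever both apply, $m'\le d$. This excludes $m'=4$ in three dimensions.

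The bound $\rho\le d$ is attained in every dimension by the lattice determinant

$$Z_L(h)=\prod_k\Big(h^2+4\sum_{i=1}^d\sin^2\frac{k_i}2\Big), \tag{4.2}$$

taken over antiperiodic momenta. Its zeros are imaginary, and $|h_1|\sim L^{-1}$. Property (B) holds because Riemann sums of analytic periodic functions converge exponentially. The singular part of $f$ is proportional to $|h|^d$ for odd $d$, and to $h^d\ln|h|$ for even $d$.

The restriction to a single line cannot be removed, even for ordinary spin systems. This can be seen from a decoration transformation of the kind studied in [18]. For odd $m$, place $m$ Ising spins on each site, all in a field $h$, and let $\sigma_x$ be their product. Couple neighbouring $\sigma_x$ ferromagnetically with strength $J$. Summing at fixed $\sigma_x$ gives

$$Z_L(h)=\left(\frac{2^{m-1}\cosh^mh}{\cosh H}\right)^{L^d}Z_L^{\rm Ising}(J,H),\qquad \tanh H=\tanh^mh . \tag{4.3}$$

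For $d\ge2$ and large $J$, the Ising model satisfies (B) and has a spontaneous magnetization $M_0>0$ [11]. The leading singularity of (4.3) is then $M_0|h|^m$, so the order is arbitrarily high. By the circle theorem [4], the zeros near the origin satisfy ${\rm Re}\tanh^mh=0$. They are invariant under conjugation and under rotation of $\tanh h$ by $2\pi/m$. This system therefore occupies all $m$ angles in (1.1) at once.

## 5 Conclusions

Exponential convergence away from a transition restricts the way zeros can approach it. For a single line, angle, order and dimension obey (1.4). This settles the selection problem of [7] for such systems in $d\le3$. In two dimensions a discontinuous transition with a single line is of first order. In three dimensions it is of at most third order, and at third order the impact is vertical.

With finite-size scaling, (1.5) and (1.6) are necessary and sufficient in every dimension. Sufficiency has been shown among families obeying (A) and (B), with positive densities of states when $\rho>2$. We have not shown that each permitted angle arises from a finite-range spin Hamiltonian. Nor do we know whether the cases allowed by (1.4) but excluded by (1.5) can occur when scaling fails.

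These results bear on the use of impact angles to recognize higher-order transitions. A fourth-order discontinuous transition in three dimensions, between phases obeying (B), cannot have a single line of zeros. If its zeros scale in the usual way, they must spread over an angle of at least $\pi/4$.

## References

[1] P. Ehrenfest, Proc. Acad. Sci. Amsterdam 36 (1933) 153.

[2] P. Kumar, D. Hall and R.G. Goodrich, Phys. Rev. Lett. 82 (1999) 4532.

[3] S. Mizani, S. Varga, M. Oettel and P. Gurin, arXiv:2610.26371.

[4] C.N. Yang and T.D. Lee, Phys. Rev. 87 (1952) 404; T.D. Lee and C.N. Yang, ibid. 410.

[5] M.E. Fisher, in *Lectures in Theoretical Physics*, Vol. VIIC (University of Colorado Press, 1965).

[6] C. Itzykson, R.B. Pearson and J.B. Zuber, Nucl. Phys. B 220 (1983) 415.

[7] W. Janke, D.A. Johnston and R. Kenna, Nucl. Phys. B 736 (2006) 319, arXiv:cond-mat/0512352.

[8] G. Giacomin and R.L. Greenblatt, Math. Phys. Anal. Geom. 25 (2022) 16.

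[9] P. Bialas, Z. Burda and D.A. Johnston, arXiv:2312.01806; Z. Burda, D.A. Johnston and M. Kieburg, arXiv:2411.02967.

[10] W. Bergweiler and A. Eremenko, Ann. Acad. Sci. Fenn. Math. 40 (2015) 375.

[11] C. Borgs and R. Kotecký, J. Stat. Phys. 61 (1990) 79.

[12] O. Penrose and J.L. Lebowitz, Commun. Math. Phys. 39 (1974) 165; see also J. Fröhlich and P.-F. Rodriguez, J. Stat. Phys. 166 (2017) 828.

[13] B.D. Josephson, Proc. Phys. Soc. 92 (1967) 269, 276.

[14] L. Simon, Ann. Math. 118 (1983) 525; J. Cheeger and G. Tian, Invent. Math. 118 (1994) 493.

[15] L. Hörmander, *Notions of Convexity* (Birkhäuser, 1994), Sec. 3.2.

[16] E.C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986), Sec. 3.9.

[17] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed. (North-Holland, 1990).

[18] M.E. Fisher, Phys. Rev. 113 (1959) 969.
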